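# A short proof that the variants of ♣ do not coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Džamonja and Shelah proved that two weakenings of Ostaszewski's ♣, guessing modulo a finite set and guessing with finitely many attempts, are incomparable. We give a short proof of both directions that needs no properness, preservation theorems or elementary submodels. The method also realizes every remaining combination of their four principles.

## 1. Introduction

A *ladder on* $\delta$ is a cofinal subset of $\delta$ of order type $\omega$. We write $A\subseteq^* X$ if $A\setminus X$ is finite. Each principle below asserts that there is a family $\mathcal A$ of ladders on countable ordinals with the two stated properties.

| Principle | Ladders of $\mathcal A$ on each $\delta$ | For every uncountable $X\subseteq\omega_1$, some $A\in\mathcal A$ satisfies |
|---|---|---|
| $\clubsuit$ | at most one | $A\subseteq X$ |
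| $\clubsuit^1$ | at most one | $A\subseteq^* X$ |
| $\clubsuit^\bullet$ | finitely many | $A\subseteq X$ |
| $\clubsuit^2$ | countably many | $A\subseteq X$ |

The first is Ostaszewski's principle [6], and the notation is from [1]. There the ordinals carrying ladders must form a stationary set. This makes no difference, since one may add arbitrary ladders on the remaining limit ordinals. Clearly $\clubsuit$ implies both $\clubsuit^1$ and $\clubsuit^\bullet$, and each of these implies $\clubsuit^2$.

**Theorem 1** (Džamonja–Shelah). *Each of the following is consistent relative to ZFC:*

- **(A)** $\clubsuit^1+\neg\clubsuit^\bullet$;
- **(B)** $\clubsuit^\bullet+\neg\clubsuit^1$.

*In particular, none of $\clubsuit^1,\clubsuit^\bullet,\clubsuit^2$ implies $\clubsuit$.*

This comprises all three consistency theorems of [1] (2.1, 2.22 and 3.1 in the arXiv version), which answered questions of Fuchino and Rajagopalan.

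**Previous work.** The only earlier proof of Theorem 1 known to us is the original one. It uses an iteration theorem for pure $\gamma$-properness and towers of countable elementary submodels. It bounds the order type of the "bad" levels of a tower, makes its choices invariantly under isomorphism, and guesses isomorphism types of towers by $\diamondsuit$. Kumar and Shelah [4] later separated asymptotic-density versions of $\clubsuit$, using creature forcing, guided products and a preparatory forcing.

**What is new.** Sections 2–4 prove Theorem 1 without any of that machinery. Three changes make this possible.

1. We force with countable partial functions on $\omega_2$. The ordinary $\Delta$-system argument applies to them, so only sets of ordinals need to be guessed.
2. Every small array of such functions is a condition. Names occur only in the ordering, so conditions can be spliced freely.
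3. One pressing-down argument reduces guessing to amalgamation on finitely many coordinates. The required cardinal preservation then follows from the guessing itself.

Section 5, which is not needed for Theorem 1, proves the following supplement.

**Theorem 2.** *The following are also consistent relative to ZFC:*

- **(C)** $\clubsuit^1+\clubsuit^\bullet+\neg\clubsuit$;
- **(D)** $\clubsuit^2+\neg\clubsuit^1+\neg\clubsuit^\bullet$.

*Moreover, over any model of $\diamondsuit+2^{\aleph_1}=\aleph_2$, each of (A)–(D) can be forced without collapsing cardinals, with the guessing families in the ground model.*

The last sentence recovers these features of the models of [1], from the same hypothesis. Statements (C) and (D) are not in [1], and we have not seen them elsewhere.

**Credit.** Guessing on $\omega_2$ and collapsing $\omega_1$ is Shelah's idea from his model of $\clubsuit+\neg\mathrm{CH}$ [7]. Orderings that change only finitely many old coordinates appear in [1] and in Fuchino–Shelah–Soukup [2]. The recursion in Lemma 5 follows [2, §2]. Our single-coordinate forcings are variants of those in [1]. The two repairs in Lemma 2, discarding finitely many terms and halving, also come from [1]. We use no lemma of these papers. Basic facts about forcing and stationary sets are in [5].

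## 2. Two combinatorial lemmas

In Sections 2–4 the ground model $V$ satisfies $V=L$. We use only GCH and Jensen's principle $\diamondsuit(S)$ for stationary $S\subseteq\omega_2$ [3]: there are sets $D_\delta\subseteq\delta$, for $\delta\in S$, such that every $Z\subseteq\omega_2$ satisfies $Z\cap\delta=D_\delta$ for stationarily many $\delta\in S$.

Put
$$\lambda=\omega_2,\qquad \kappa=\omega_3,\qquad \mathcal F=\{\text{countable partial functions from }\lambda\text{ to }2\}.$$
These symbols keep their ground-model meanings in all extensions.

For sets of ordinals, $x<y$ means that every element of $x$ is below every element of $y$. A sequence of partial functions $f_i$, indexed by a set of ordinals, is a *$\Delta$-sequence* if $f_i=h\cup g_i$, where
$$\operatorname{dom}h<\operatorname{dom}g_i\ \text{ for all } i,\qquad \operatorname{dom}g_i<\operatorname{dom}g_j\ \text{ for } i<j.$$
The sets $\operatorname{dom}g_i$, which may be empty, are its *blocks*.

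**Lemma 1.** *In $V$ there are ladders $A_\delta$ on $\delta$ and numbers $k(\delta)<\omega$, for $\delta<\lambda$ of cofinality $\omega$, with the following property. Suppose $Z\subseteq\lambda$ is unbounded, $w$ is finite, and $f^\beta_\xi\in\mathcal F$ for $\xi\in Z$ and $\beta\in w$. Then there is $\delta$ such that $k(\delta)=|w|$, $A_\delta\subseteq Z$, and $\langle f^\beta_\xi:\xi\in A_\delta\rangle$ is a $\Delta$-sequence for every $\beta\in w$.*

*Proof.* Partition the ordinals of cofinality $\omega$ below $\lambda$ into stationary sets $S_k$, $k<\omega$, and fix a diamond sequence $\langle D_\delta\rangle$ on each. For $\delta\in S_k$ put $k(\delta)=k$. Choose a ladder $A_\delta$ on $\delta$, contained in $D_\delta$ if $D_\delta$ is cofinal in $\delta$. Then, for each $k$, every unbounded subset of $\lambda$ contains some $A_\delta$ with $k(\delta)=k$.

It therefore suffices to obtain $\Delta$-sequences on an unbounded subset of $Z$. For this we may reindex and assume $Z=\lambda$. Let $x_\xi=\bigcup_{\beta\in w}\operatorname{dom}f^\beta_\xi$. If $\operatorname{cf}\xi=\omega_1$, then $x_\xi\cap\xi$ is bounded in $\xi$. By Fodor's lemma there are $\gamma<\lambda$ and a stationary set $T$ with $x_\xi\cap\xi\subseteq\gamma$ for all $\xi\in T$. Intersecting $T$ with a club, we may assume $x_\xi\subseteq\zeta$ whenever $\xi<\zeta$ are in $T$. By CH there are at most $\aleph_1$ possibilities for $\langle f^\beta_\xi{\restriction}\gamma:\beta\in w\rangle$. An unbounded subset of $T$ on which this tuple is constant is as required. ∎

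We prove (A) and (B) together. A *candidate* is a family $\mathcal B$ of ladders on ordinals below $\lambda$ that obeys the first row of the following table. The other rows define *safe* partial functions $f$ from $\lambda$ to $2$, and *$k$-large* sets $I\subseteq\omega$.

| | Case A | Case B |
|---|---|---|
| Ladders of $\mathcal B$ on each $\delta$ | finitely many | at most one |
| $f$ is safe for $\mathcal B$ | every $B\in\mathcal B$ with $B\subseteq^* f^{-1}(1)$ meets $f^{-1}(0)$ | no $B\in\mathcal B$ has $B\subseteq^* f^{-1}(1)$ |
| $I$ is $k$-large | $I$ is cofinite | $I$ is a residue class modulo $2^k$ |

The empty function is safe. Safety is preserved by *finite extensions*, that is, by adding finitely many points to the domain.

The next lemma is a theorem of ZFC, valid for any ordinal $\lambda$. We will apply it in forcing extensions.

**Lemma 2.** *Let $\mathcal B$ be a candidate, let $J$ be $k$-large, and let $\langle f_n:n\in J\rangle$ be a $\Delta$-sequence of safe functions. Then there is a $(k+1)$-large $I\subseteq J$ such that $f_I=\bigcup_{n\in I}f_n$ has a safe finite extension.*

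*Proof.* Write $f_n=h\cup g_n$ as above. Call $B\in\mathcal B$ *long* if it meets infinitely many blocks. Every long ladder has supremum $\sup\bigcup_{n\in J}\operatorname{dom}g_n$. So there are finitely many long ladders in Case A, and at most one in Case B.

Let $I\subseteq J$ be infinite, and suppose that $B\in\mathcal B$ is not long and $B\subseteq^* f_I^{-1}(1)$. Then $B$ is almost contained in the union of $\operatorname{dom}h$ and finitely many blocks with indices in $I$. These sets lie one after another and $B$ has order type $\omega$, so $B$ is almost contained in one of them. Hence $B\subseteq^* f_n^{-1}(1)$ for some $n\in I$. Since $f_n$ is safe, this is impossible in Case B, and in Case A it implies that $B$ meets $f_I^{-1}(0)$. Thus only long ladders can make $f_I$, or a finite extension of it, unsafe.

*Case A.* From each long ladder choose a point lying in a block. Obtain $I$ by removing the indices of these finitely many blocks from $J$. Extend $f_I$ by giving the chosen points the value $0$.

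*Case B.* Split $J$ into two residue classes $I_0,I_1$ modulo $2^{k+1}$. A long ladder has infinitely many points outside $\operatorname{dom}h=\operatorname{dom}f_{I_0}\cap\operatorname{dom}f_{I_1}$, so it is not almost contained in both domains. Hence $f_{I_0}$ or $f_{I_1}$ is safe. ∎

## 3. The forcing

For $\alpha\le\kappa$, let $P_\alpha$ be the set of **all** partial functions from $\alpha$ to $\mathcal F$ of size less than $\lambda$. Put $P=P_\kappa$.

By recursion on $\alpha$ we order $P_\alpha$ and then, if $\alpha<\kappa$, choose a $P_\alpha$-name $\dot{\mathcal B}_\alpha$ for a candidate. The choice of names is specified below. Declare $q\le p$ ($q$ is stronger) if $\operatorname{dom}q\supseteq\operatorname{dom}p$, the set of changed coordinates
$$\operatorname{ch}(q,p)=\{\beta\in\operatorname{dom}p:q(\beta)\ne p(\beta)\}$$
is finite, and for each $\beta\in\operatorname{ch}(q,p)$,
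$$q{\restriction}\beta\ \Vdash_{P_\beta}\ \text{“}q(\beta)\text{ is safe, and if }p(\beta)\text{ is safe then }q(\beta)\supseteq p(\beta)\text{”}.\tag{1}$$
At coordinate $\beta$, "safe" always means safe for $\dot{\mathcal B}_\beta$. So an unsafe value is allowed, but may be overwritten.

Clearly $q\supseteq p$ implies $q\le p$, and $q\le p$ implies $q{\restriction}\beta\le p{\restriction}\beta$. The relation between $q(\beta)$ and $p(\beta)$ quoted in (1) is transitive. It follows by induction on $\alpha$ that $\le$ is a preorder on $P_\alpha$, with largest element $\emptyset$.

If $r\in P_\beta$ and $r\le p{\restriction}\beta$, then $r\cup p{\restriction}[\beta,\kappa)$ extends both $r$ and $p$. Hence $P_\beta$ is a complete suborder of $P$.

We have $|\mathcal F|=\lambda^{<\lambda}=\lambda$. By the $\Delta$-system lemma, among any $\kappa$ conditions there are two that agree on their common domain, and their union extends both. So $P$ has the $\kappa$-chain condition. Also $|P|=\kappa$.

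**The choice of names.** A subset of $(\lambda\times\omega)\times\lambda$ codes the family of its nonempty vertical sections, and every candidate has such a code. Consider the names of size at most $\lambda$ that consist of pairs $(\check z,p)$ with $z\in(\lambda\times\omega)\times\lambda$ and $p\in P$. This collection does not depend on the ordering and has size $\kappa^\lambda=\kappa$. List it in advance as $\langle\tau_\beta:\beta<\kappa\rangle$, with each name occurring cofinally often.

If $\tau_\beta$ is a $P_\beta$-name, let $\dot{\mathcal B}_\beta$ name the family coded by $\tau_\beta$ when that family is a candidate, and $\emptyset$ when it is not. Otherwise let $\dot{\mathcal B}_\beta$ name $\emptyset$.

Let $G$ be $P$-generic and $G_\beta=G\cap P_\beta$. By the chain condition, every code in $V[G]$ has a name on the list. That name is a $P_\beta$-name for all sufficiently large $\beta<\kappa$. Being a candidate is absolute, so every candidate in $V[G]$ is $\mathcal B_\beta$ for some $\beta$.

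**Lemma 3.** *For each $\beta<\kappa$ there is an unbounded $X_\beta\subseteq\lambda$ in $V[G]$ such that every $B\in\mathcal B_\beta$ satisfies $B\not\subseteq X_\beta$ in Case A, and $B\not\subseteq^* X_\beta$ in Case B.*

*Proof.* Let $Q\in V[G_\beta]$ be the set of safe members of $\mathcal F$, ordered by reverse inclusion. Put
$$H=Q\cap\{p(\beta):p\in G,\ \beta\in\operatorname{dom}p\}.$$
By (1), $H$ is directed.

Moreover, $H$ meets every dense subset of $Q$ in $V[G_\beta]$. To see this, let $\dot D$ be a $P_\beta$-name for a dense subset and let $p\in P$. We may assume $\beta\in\operatorname{dom}p$. Choose $r\le p{\restriction}\beta$ in $P_\beta$ and $g\in\mathcal F$ such that $r$ forces "$g\in\dot D$, and $g\supseteq p(\beta)$ if $p(\beta)$ is safe". Then $r\cup\{(\beta,g)\}\cup p{\restriction}(\beta,\kappa)$ extends $p$ and forces $g\in \dot H\cap\dot D$.

Let $X_\beta=(\bigcup H)^{-1}(1)$. Any $f\in Q$ has bounded domain, so it can be extended by a value $1$ arbitrarily high. Hence $X_\beta$ is unbounded.

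Now let $B\in\mathcal B_\beta$ and $f\in Q$. In Case A, either $f$ already has a $0$ on $B$, or $B\setminus\operatorname{dom}f$ is infinite and we can add one. In Case B, the set $B\setminus f^{-1}(1)$ is infinite, so $f$ has a finite extension with a $0$ on $B$ above any given point of $B$. The lemma follows by density. ∎

## 4. Guessing in the extension

**Lemma 4.** *In $V$, let $q_n\in P$ for $n<\omega$, and let $w\subseteq\bigcap_n\operatorname{dom}q_n$ be finite. Suppose that:*

1. *$q_m(\beta)=q_n(\beta)$ whenever $\beta\notin w$ and both are defined;*
2. *for each $\beta\in w$, $\langle q_n(\beta):n<\omega\rangle$ is a $\Delta$-sequence;*
3. *for each $\beta\in w$ and each $n$, $q_n{\restriction}\beta$ forces that $q_n(\beta)$ is safe.*

*Then $\{q_n:n\in I\}$ has a lower bound for some $|w|$-large $I$.*

*Proof.* We use induction on $|w|$. If $w=\emptyset$, take $I=\omega$ and the bound $\bigcup_n q_n$.

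Otherwise let $\beta=\max w$. The induction hypothesis, applied to the conditions $q_n{\restriction}\beta$, gives a $(|w|-1)$-large $J$ and a lower bound $r$ of $\{q_n{\restriction}\beta:n\in J\}$. Restricting $r$, we may assume $r\in P_\beta$. It forces that all $q_n(\beta)$ with $n\in J$ are safe.

Apply Lemma 2 in the extension by $P_\beta$. Large sets and finite functions belong to $V$, so we can strengthen $r$ within $P_\beta$ to decide the outcome. We obtain in $V$ a $|w|$-large $I\subseteq J$ and a finite extension $f$ of $\bigcup_{n\in I}q_n(\beta)$ such that $r$ forces $f$ to be safe. The union belongs to $\mathcal F$, and hence so does $f$. By hypothesis 1,
$$s=r\ \cup\ \{(\beta,f)\}\ \cup\ \bigcup_{n\in I}q_n{\restriction}(\beta,\kappa)$$
is a condition. For $n\in I$ we have $\operatorname{ch}(s,q_n)\subseteq\operatorname{ch}(r,q_n{\restriction}\beta)\cup\{\beta\}$, and (1) holds at each of these coordinates. So $s\le q_n$. ∎

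For $I\subseteq\omega$, let $A_\delta[I]$ consist of the $n$th elements of $A_\delta$ for $n\in I$. If $I$ is infinite, this is a ladder on $\delta$.

**Lemma 5.** *Every unbounded $X\subseteq\lambda$ in $V[G]$ contains $A_\delta[I]$ for some $\delta$ and some $k(\delta)$-large $I$.*

*Proof.* Work in $V$, and suppose $p$ forces that $\dot X$ is an unbounded subset of $\lambda$. We construct a $\subseteq$-increasing sequence of conditions $\langle p_\alpha:\alpha<\lambda\rangle$, starting with $p_0=p$ and taking unions at limits. Given $p_\alpha$, choose $q_\alpha\le p_\alpha$ and $\xi_\alpha<\lambda$, larger than all earlier $\xi_\gamma$, such that $q_\alpha\Vdash\xi_\alpha\in\dot X$. Put
$$w_\alpha=\operatorname{ch}(q_\alpha,p_\alpha),\qquad p_{\alpha+1}=p_\alpha\cup q_\alpha{\restriction}(\operatorname{dom}q_\alpha\setminus\operatorname{dom}p_\alpha).$$

For limit $\alpha$, the finite set $w_\alpha$ is contained in $\operatorname{dom}p_\gamma$ for some $\gamma<\alpha$. By Fodor's lemma one $\gamma$ works for stationarily many $\alpha$. Since $|\operatorname{dom}p_\gamma|<\lambda$, there are an unbounded $Y\subseteq\lambda$ and a finite $w$ with $w_\alpha=w$ for all $\alpha\in Y$.

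For $\alpha\in Y$, the condition $q_\alpha$ agrees outside $w$ with the single function $\bigcup_{\eta<\lambda}p_\eta$. For $\beta\in w$, clause (1) says that $q_\alpha{\restriction}\beta$ forces $q_\alpha(\beta)$ to be safe.

Apply Lemma 1 to $Z=\{\xi_\alpha:\alpha\in Y\}$ and $f^\beta_{\xi_\alpha}=q_\alpha(\beta)$, for $\beta\in w$. We get $\delta$ with $k(\delta)=|w|$ and $A_\delta=\{\xi_{\alpha_0}<\xi_{\alpha_1}<\cdots\}$, where the conditions $q_{\alpha_n}$ satisfy all three hypotheses of Lemma 4. So for some $k(\delta)$-large $I$, the set $\{q_{\alpha_n}:n\in I\}$ has a lower bound. This bound extends $p$ and forces $A_\delta[I]\subseteq\dot X$. ∎

**Proof of Theorem 1.** We first check that $\lambda=\omega_1^{V[G]}$. By Lemma 5, every unbounded subset of $\lambda$ in $V[G]$ has an infinite bounded subset. So $\lambda$ has uncountable cofinality in $V[G]$.

On the other hand, $\omega_1^V$ is collapsed. By density, some $p\in G$ has the value $\emptyset$ on a countably infinite set $u\in V$ of coordinates. Let $q\le p$ and $i<\omega_1^V$. Some $\beta\in u$ still has $q(\beta)=\emptyset$. Replace this value by the function on $i+1$ that is $0$ below $i$ and $1$ at $i$, which is always safe. The result extends $q$ and forces $\min X_\beta=i$. Hence $\omega_1^V\subseteq\{\min X_\beta:\beta\in u\}$. Thus all ordinals below $\lambda$ are countable in $V[G]$, and $\lambda=\omega_1^{V[G]}$.

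In Case A, Lemma 5 says that the ladders $A_\delta$ witness $\clubsuit^1$. Since every candidate is some $\mathcal B_\beta$, Lemma 3 says that $\clubsuit^\bullet$ fails.

In Case B, place on $\delta$ the $2^{k(\delta)}$ ladders $A_\delta[I]$, where $I$ ranges over the residue classes modulo $2^{k(\delta)}$. By Lemma 5 they witness $\clubsuit^\bullet$, and by Lemma 3, $\clubsuit^1$ fails. ∎

## 5. Proof of Theorem 2

### 5.1. The other two combinations

We change only the table in Section 2. The conclusion of Lemma 3 depends only on which notion of safety is used. Lemmas 4 and 5 need only that Lemma 2 holds, that $\omega$ is $0$-large, and that large sets are infinite and belong to $V$.

**(C)** Allow candidates at most one ladder on each $\delta$, and define safety as in Case A. Call $I$ $k$-large if $|\omega\setminus I|\le k$. The proof of Lemma 2 in Case A now removes at most one index, so the lemma holds. Lemma 3 gives $\neg\clubsuit$. A $k$-large set is cofinite and contains a residue class modulo $k+1$, so Lemma 5 gives both $\clubsuit^1$ and $\clubsuit^\bullet$.

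**(D)** Allow candidates finitely many ladders on each $\delta$, and define safety as in Case B. Call $I$ $k$-large, for every $k$, if it is a residue class modulo some positive integer. In Lemma 2, if there are $m$ long ladders, split $J$ into $m+1$ residue classes. Each long ladder is almost contained in $\operatorname{dom}f_I$ for at most one of these classes $I$, so some $f_I$ is safe. Lemma 3 refutes both $\clubsuit^1$ and $\clubsuit^\bullet$. There are countably many residue classes, so Lemma 5 gives $\clubsuit^2$.

The trivial implications allow exactly six truth assignments to the four principles. Four of them are (A)–(D). The other two are known: all four principles hold under $\diamondsuit$, and all fail under $\mathrm{MA}_{\aleph_1}$ (see [2, §1]).

### 5.2. Preserving cardinals

Assume $\diamondsuit$ and $2^{\aleph_1}=\aleph_2$, and now put $\lambda=\omega_1$ and $\kappa=\omega_2$. Again $\lambda^{<\lambda}=\lambda$ and $\kappa^\lambda=\kappa$. Section 3 and Lemmas 4 and 5 used only the following facts about $\mathcal F$.

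- **(a)** It consists of $\lambda$ many functions with bounded domains, contains $\emptyset$, and is closed under finite extensions.
- **(b)** Lemma 1 holds, and its $\delta$ can be chosen so that $\bigcup_{\xi\in A_\delta[I]}f^\beta_\xi\in\mathcal F$ for every $\beta\in w$ and every infinite, eventually periodic $I\subseteq\omega$.

Indeed, all large sets are eventually periodic, so (b) covers every union that must belong to $\mathcal F$ when Lemma 5 invokes Lemma 4.

Given such an $\mathcal F$, Lemma 5 shows that $\omega_1$ is preserved, and the chain condition preserves all larger cardinals. Statements (A)–(D) then follow as before, with guessing families in $V$. It remains to construct $\mathcal F$. We borrow the two restrictions on its members from [1].

By $\diamondsuit$ and the usual coding, fix partial functions $t_\delta$ from $\delta$ to $H(\omega_1)$ such that every partial function $t$ from $\omega_1$ to $H(\omega_1)$ satisfies $t{\restriction}\delta=t_\delta$ stationarily often. For limit $\delta$ choose a ladder $A_\delta$ on $\delta$, contained in $\operatorname{dom}t_\delta$ if that set is cofinal in $\delta$. If $t_\delta$ is nonempty and its values are tuples of one finite length, let $k(\delta)$ be that length. Otherwise put $k(\delta)=0$.

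Choose an increasing sequence $\langle M_\delta:\delta<\omega_1\rangle$ of countable elementary submodels of $H(\omega_1)$ with $\delta+1\subseteq M_\delta$, and with $t_\delta,A_\delta\in M_\delta$ for limit $\delta$. Let $\mathcal F$ consist of the partial functions $f$ from $\omega_1$ to $2$ such that
$$\operatorname{otp}(\operatorname{dom}f)<\omega^\omega\qquad\text{and}\qquad f{\restriction}\delta\in M_\delta\ \text{ for all }\delta<\omega_1 .$$
Powers of $\omega$ here are ordinal powers. Property (a) is immediate.

For (b), let $Z$, $w$ and $f^\beta_\xi$ be given, and put $x_\xi=\bigcup_{\beta\in w}\operatorname{dom}f^\beta_\xi$. A finite union of sets of order type less than $\omega^\omega$ again has order type less than $\omega^\omega$. Shrinking $Z$, we may therefore fix $m<\omega$ with $\operatorname{otp}(x_\xi)<\omega^m$ for all $\xi\in Z$.

There is $\gamma<\omega_1$ such that, for every $\eta<\omega_1$, uncountably many $\xi\in Z$ satisfy $x_\xi\cap[\gamma,\eta)=\emptyset$. Otherwise we could choose $\omega^m$ successive bounded intervals, each met by $x_\xi$ for all but countably many $\xi\in Z$. Some $x_\xi$ would meet them all, contrary to $\operatorname{otp}(x_\xi)<\omega^m$.

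We can thus recursively choose an uncountable $Z'\subseteq Z$ such that
$$x_\xi\cup\{\xi\}<x_\zeta\setminus\gamma\qquad\text{for }\xi<\zeta\text{ in }Z'.\tag{2}$$
Since $M_\gamma$ is countable, we may also assume that $f^\beta_\xi{\restriction}\gamma$ does not depend on $\xi\in Z'$. Then $\langle f^\beta_\xi:\xi\in Z'\rangle$ is a $\Delta$-sequence for each $\beta\in w$.

Fix an enumeration of $w$, and for $\xi\in Z'$ let $t(\xi)$ be the $|w|$-tuple listing the $f^\beta_\xi$. Choose a limit $\delta$ such that $t{\restriction}\delta=t_\delta$, the set $Z'\cap\delta$ is cofinal in $\delta$, and $x_\xi\subseteq\delta$ for all $\xi\in Z'\cap\delta$. Then $A_\delta\subseteq Z'$ and $k(\delta)=|w|$, which gives the conclusion of Lemma 1.

Finally, let $f=\bigcup_{\xi\in A_\delta[I]}f^\beta_\xi$ be a union as in (b). Its domain consists of at most $\omega$ successive pieces of order type less than $\omega^m$, so it has order type at most $\omega^m$. If $\varepsilon<\delta$, then by (2), $f{\restriction}\varepsilon$ is a union of finitely many functions $f^\beta_\xi{\restriction}\varepsilon$, so it lies in $M_\varepsilon$. If $\varepsilon\ge\delta$, then $f{\restriction}\varepsilon=f$. This function is definable from $t_\delta$ and $A_\delta$, because $I$ is eventually periodic, so it lies in $M_\delta\subseteq M_\varepsilon$. Hence $f\in\mathcal F$. This proves (b) and Theorem 2. ∎
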